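# Lévy flights in a semi-infinite domain with an arbitrary scale-free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy flight leaves the domain $[0,\infty)$ by jumping over the boundary, so a boundary condition is a rule for the overshoot. We consider every rule that depends only on the overshoot and has no length scale. The walker is absorbed with probability $1-p$, and is otherwise put back at a random multiple $\xi$ of the overshoot. We obtain the exact probability density for every $p$, every law of $\xi$, every index $0<\alpha<2$, and every skewness for which jumps occur in both directions. The boundary enters through a single one-dimensional integral. Infinitely many rebounds can drive the walker into the origin in finite time, and under a moment condition we also solve the problem in which it is then released again. For a partially absorbing mirror the integral is evaluated in closed form. The known reflecting and absorbing solutions are the two ends of this family.

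## I. Introduction

Lévy flights are the basic model of transport by jumps with a power-law distribution, and are used for search, human travel and anomalous diffusion [1]. In most applications the motion is confined. The long jumps then make the boundary condition nonlocal, and the method of images fails for an absorbing wall [2].

Pyne and Kolwankar [3] recently studied symmetric flights with $1<\alpha<2$ on the half-line. For a mirror they obtained a cosine integral that agrees with their simulations. For an absorbing wall they obtained an expression under a scaling assumption, and found that it departs from the simulations near the wall. The absorbing problem, treated perturbatively in [4], has an exact solution in the mathematical literature. It is due to Kwaśnicki [5] in the symmetric case. Kuznetsov and Kwaśnicki [6] extended the eigenfunction expansion to skewed flights with $\alpha>1$. Flights with one-sided jumps are treated in [6,7].

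These two walls belong to a large family introduced by Kim, Song and Vondraček [8]. It also contains the partially absorbing mirror, or ricocheted process [9,10], the nonlocal Neumann condition [11], and the flight observed only while it is positive [12]. For this family the lifetime is understood [8–10,13], and two-sided estimates of the density have been obtained for symmetric members [14]. Patie and Sarkar [15] represent general self-similar Markov semigroups, at least on a dense set of functions, by multipliers built from Wiener–Hopf factors. To our knowledge, the density itself was known exactly only for full absorption and for the symmetric mirror, with or without killing at the origin [16].

The aim of this paper is to find the density for the whole family. We obtain a pointwise, absolutely convergent formula that needs no Wiener–Hopf factorization of the boundary problem and no assumption on $\xi$. We borrow three ideas. The absorbing eigenfunction and the use of rotated contours come from [6]. The reduction to a difference equation for a Mellin transform is as in [13,15]. Solving such an equation by an integral with a periodic kernel is classical (see [17]).

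Section II defines the boundary and gives the general solution. Section III treats reflecting boundaries and Section IV absorbing ones. Section V concludes, and the appendices contain the proofs.

## II. Rebounding boundary

The free flight is the strictly stable process with

$$
\langle e^{ik(X_t-X_0)}\rangle=\exp\left(-t|k|^\alpha e^{i\alpha\omega\,\mathrm{sgn}\,k}\right),\qquad \omega=\pi\left(\tfrac12-\rho\right).\tag{1}
$$

Here $\rho$ is the probability that an increment is positive, and $\hat\rho=1-\rho$. We assume $0<\alpha<2$ and $0<\alpha\rho,\alpha\hat\rho<1$, so that jumps occur in both directions. This implies $|\omega|<\min(\pi/2,\pi/2\alpha)$. Symmetric flights have $\rho=1/2$.

The walker starts at $a>0$. When it jumps to a point $-z<0$, it is absorbed with probability $1-p$. Otherwise it is placed at once at $\xi z$, where $\xi>0$ is drawn independently each time from a fixed law. Let $T_n$ be the time of the $n$th rebound. If these times accumulate at a finite time $T_\infty$, we say that the walker *collapses*, and in this section we then remove it. We write $P(x,t)$ for the density of the remaining walkers.

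Averages over the walk are governed by the backward fractional differential equation

$$
\frac{\partial u}{\partial t}=\mathcal L u\quad(a>0),\qquad u(t,-z)=p\,\langle u(t,\xi z)\rangle\quad (z>0),\tag{2}
$$

where $\mathcal L$ is the generator of (1). Put $\chi(s)=p\langle\xi^s\rangle$. For $0\le\mathrm{Re}\,s<\alpha$ with $\chi(\mathrm{Re}\,s)<\infty$, a power extended as in (2) satisfies $\mathcal La^s=-m(s)a^{s-\alpha}$, with

$$
m(s)=\frac{\Gamma(1+s)\Gamma(\alpha-s)}{\pi}\Big[\sin\pi(\alpha\hat\rho-s)-\chi(s)\sin\pi\alpha\hat\rho\Big].\tag{3}
$$

The first term, $m_0(s)$, is the known result for an absorbing wall [18, Eq. (13.46)]. The second follows by integrating $\chi(s)z^s$ against the rate $\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha\hat\rho)(a+z)^{-1-\alpha}$ of jumps to $-z$. Thus $m=m_0(1-\kappa)$, where

$$
\kappa(s)=\frac{\chi(s)\sin\pi\alpha\hat\rho}{\sin\pi(\alpha\hat\rho-s)}.\tag{4}
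$$

On the imaginary axis, $\kappa$ exists for every $\xi$ and $|\kappa(i\sigma)|\le1/\cosh\pi\sigma$.

Let $S(z|l)$ be the double sine function with periods $\alpha$ and $l$ (Appendix A). For $-\alpha<\mathrm{Re}\,s<0$, using the principal logarithm, define

$$
W(s)=\frac{\Gamma(-s)\,S(-s|1)}{2\,S(\alpha\hat\rho-s|1)}\,\exp\left\{\frac1{2\alpha}\int_{-\infty}^{\infty}\ln\big(1-\kappa(i\sigma)\big)\cot\frac{\pi(s-i\sigma)}{\alpha}\,d\sigma\right\},\tag{5}
$$

$$
\varphi=-\frac{\pi\hat\rho}{2}(1+\alpha\rho)-\frac1\alpha\int_0^\infty\ln|1-\kappa(i\sigma)|\,d\sigma .\tag{6}
$$

Their dual counterparts are $\hat W(s)=\pi/[2W(-1-s)]$ and $\hat\varphi=\varphi+\omega$.

We abbreviate $\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}$ by $\int_{(c)}$. Fix $\epsilon$ with $0<3\epsilon<\min(1,\alpha)$, and put

$$
\begin{aligned}
G(y)&=\int_{(-\epsilon)}\big[W(s)-\Gamma(-s)\cos(\varphi-\pi\hat\rho s)\big]y^s\,ds,\\
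\hat G(y)&=\int_{(-1+2\epsilon)}\big[\hat W(s)-\Gamma(-s)\cos(\hat\varphi-\pi\rho s)\big]y^s\,ds .
\end{aligned}\tag{7}
$$

Both integrands decay exponentially for $|\arg y|\le\pi/2$, and the integrals do not depend on $\epsilon$. Finally, let

$$
F_\pm(y)=\tfrac12\big[\exp(\pm i\varphi+ye^{\pm i\pi\rho})+G(y)\big],\qquad
\hat F_\pm(y)=\tfrac12\big[\exp(\pm i\hat\varphi+ye^{\pm i\pi\hat\rho})+\hat G(y)\big].\tag{8}
$$

**Result 1.** *For all $\alpha,\rho$ as above, every $p\in[0,1]$ and every law of $\xi$, the walker has the continuous density*

$$
P(x,t)=\frac4\pi\,\mathrm{Re}\left[\int_{\arg k=\omega}e^{-tk^\alpha}F_+(ka)\hat F_-(kx)\,dk+\int_{\arg k=|\omega|}e^{-tk^\alpha}F_+(ka)\hat F_+(kx)\,dk\right]\tag{9}
$$

*for $x,t>0$. The integrals run along rays from $0$ to $\infty$ and converge absolutely. If $\alpha>1$ or $\rho=1/2$, then with $F=F_++F_-$ and $\hat F=\hat F_++\hat F_-$,*

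$$
P(x,t)=\frac2\pi\int_0^\infty e^{-tk^\alpha}F(ka)\hat F(kx)\,dk.\tag{10}
$$

The proof is in Appendices A–C. In the first integral of (9), the product of the two exponentials gives exactly the free density.

For symmetric flights, $F(y)=\cos(y+\varphi)+G(y)$ and $\hat F(y)=\cos(y+\varphi)+\hat G(y)$, where $G$ and $\hat G$ vanish at infinity. Far from the wall, therefore, each mode feels the boundary rule only through the phase shift (6).

## III. Reflecting boundary

Now let $p=1$. If $\langle|\ln\xi|\rangle<\infty$, collapse occurs exactly when

$$
\langle\ln\xi\rangle<-\pi\cot\pi\alpha\hat\rho ,\tag{11}
$$

as shown in [8]. If there is no collapse, Result 1 already conserves probability. Otherwise probability leaks out at the origin, although no jump is absorbed.

To close this leak, we restart the walker at $\eta>0$ after every collapse and let $\eta\to0$. Continuations of this kind are known as recurrent extensions [8,19]. We use the following condition, which makes sense for any $p$.

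**(R)** *The function $m$ has a zero $\beta\in(0,\alpha\hat\rho]$, and $\chi$ is finite slightly beyond $\beta$.*

Suppose that $\langle\xi^s\rangle<\infty$ for some $s>\alpha\hat\rho$. Since $m(\alpha\hat\rho)\le0$, condition (R) then holds whenever $p<1$, and also when $p=1$ and (11) holds.

**Result 2.** *Let $p=1$ and assume (R). As $\eta\to0$, the position of the restarted walker at time $t$ converges in distribution. The limit has a density of total mass one. It is given by (7)–(10), with $3\epsilon<\alpha-\beta$, after the replacements*

$$
W(s)\to W(s)\,\frac{\sin(\pi(\beta-s)/\alpha)}{\sin(-\pi s/\alpha)},\qquad \varphi\to\varphi+\frac{\pi\beta}{\alpha}.\tag{12}
$$

The proof is in Appendix D. Results 1 and 2 solve the following walls, among others.

*Mirror.* For $\xi=1$ and any skewness, Result 3 below shows that the conservative solution has

$$
W(s)=\frac{\Gamma(-s)\,S(1-s|2)}{2\,S(1+2\alpha\hat\rho-s|2)}.\tag{13}
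$$

For $\rho=1/2$ this reduces to $\Gamma(-s)\cos(\pi s/2)$, with $\varphi=0$. Then $F=\hat F=\cos$, and (10) is the reflecting solution of [3], up to the unit of time.

*Inelastic wall.* For a constant restitution coefficient $\xi=\lambda$, we have $\chi(s)=\lambda^s$. Result 1 gives the conservative solution for $\lambda\ge\exp(-\pi\cot\pi\alpha\hat\rho)$, and Result 2 gives it for smaller $\lambda$.

*Nonlocal Neumann wall.* In the rule of [11], $\rho=1/2$ and $\xi$ has density $\alpha(1+\xi)^{-1-\alpha}$, so that $\chi(s)=\Gamma(1+s)\Gamma(\alpha-s)/\Gamma(\alpha)$. There is no collapse for $\alpha\le1$. For $\alpha>1$, Result 2 applies with $\beta=\alpha-1$.

All these walls conserve probability. The absence of a net current therefore does not single out the mirror. In [3] the mirror is selected by the additional assumption that the density is even.

## IV. Absorbing boundary

When $\xi=1$, the wall absorbs with probability $1-p$ and acts as a mirror otherwise. The integrals (5) and (6) can then be evaluated.

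**Result 3.** *Let $\xi=1$, and define $d\in[0,\tfrac12]$ by $\sin\pi d=p\sin\pi\alpha\hat\rho$. Then*

$$
W(s)=\frac{\Gamma(-s)\,S(-s|2)\,S(1-s|2)}{2\,S(\alpha\hat\rho-d-s|2)\,S(\alpha\hat\rho+1+d-s|2)},\qquad
\varphi=-\frac{\pi\hat\rho}{2}(1+\alpha\rho)+\frac{\pi d(1+d)}{2\alpha}.\tag{14}
$$

*For $p=1$ and $\alpha\hat\rho>1/2$, the replacement (12) amounts to taking $d=\alpha\hat\rho$ in (14).*

The proof is in Appendix A. For $p<1$ the exponent in (R) is $\beta=\alpha\hat\rho-d$. This exponent, and related products of double gamma functions, occur in the study of the lifetime in [9,10].

For symmetric flights, (14) and (A1) give $\hat W=W$, and hence

$$
P(x,t)=\frac2\pi\int_0^\infty e^{-tk^\alpha}F(ka)F(kx)\,dk,\qquad
F(y)=\sin\left(y+\frac{(2-\alpha)\pi}{8}+\frac{\pi d(1+d)}{2\alpha}\right)+G(y).\tag{15}
$$

At $d=0$ this is the absorbing solution of [5], and at $d=\alpha/2$ it is the reflecting solution of [3]. For $p=0$ and general $\rho$, Eq. (10) is Theorem 1(ii) of [6].

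Now take any wall satisfying (R). The function (5) continues analytically to $-\alpha<\mathrm{Re}\,s<\beta$. For $0\le q<c<\beta$, the moments of the density in Result 1 are

$$
\int_0^\infty x^qP(x,t)\,dx=\frac{1}{\alpha W(q)}\int_{(c)}W(s)\,\Gamma\!\left(\frac{s-q}{\alpha}\right)a^s\,t^{(q-s)/\alpha}\,ds \tag{16}
$$

(Appendix D). At $q=0$ we get the survival probability $Q(t|a)$, whose law can also be expressed through the general theory of [13]. The pole at $s=\beta$ gives

$$
Q(t|a)\sim\frac{W(\beta-\alpha)\,\Gamma(\beta/\alpha)}{\alpha\,|m'(\beta)|\,W(0)}\left(\frac{a}{t^{1/\alpha}}\right)^{\beta},\qquad a\,t^{-1/\alpha}\to0,\tag{17}
$$

with a positive amplitude.

This also shows why the scaling assumption used for the absorbing wall in [3] cannot be exact. A density of the form $t^{-1/\alpha}P(xt^{-1/\alpha})$ has constant mass, whereas for that wall $Q$ decays as $t^{-1/2}$.

## V. Conclusion

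We have found the exact density of a Lévy flight on the half-line for every scale-free rule that depends on the overshoot. The solution covers symmetric and skewed flights of every index $0<\alpha<2$ with jumps in both directions. All walls share the same formula, and differ only in the function $\kappa$ that is inserted in (5) and (6).

Two restrictions remain. The continuation after collapse has been established only under (R). Rules that depend on the take-off point, such as rejecting the forbidden jump, lie outside the family. For such rules the correction to $m_0$ need not decay exponentially along the imaginary axis, and our estimates use that decay.

## Appendix A: Derivation of the properties of $W$

We use the following facts about the double sine function [17,20]. It is meromorphic and positive on $(0,\alpha+l)$. Its zeros are at $-j\alpha-nl$ and its poles at $\alpha+l+j\alpha+nl$, for integers $j,n\ge0$. It satisfies

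$$
S(z|l)=2\sin\frac{\pi z}{l}\,S(z+\alpha|l)=2\sin\frac{\pi z}{\alpha}\,S(z+l|l),\qquad S(z|l)\,S(\alpha+l-z|l)=1.\tag{A1}
$$

As $\mathrm{Im}\,z\to-\infty$ with $\mathrm{Re}\,z$ bounded,

$$
S(z|l)=\exp\left\{-\frac{i\pi}{2\alpha l}\big[z^2-(\alpha+l)z+C_l\big]\right\}\big[1+O(e^{-\gamma|\mathrm{Im}\,z|})\big],\tag{A2}
$$

where $C_l$ is real and $\gamma$ is any number below $2\pi/\max(\alpha,l)$. For $l=1$ we may take $\gamma=\pi$.

Write (5) as $W=W_0e^{\Lambda}$, where $\Lambda$ is the expression in braces. The prefactor $W_0$ is analytic and zero-free for $\alpha\hat\rho-1-\alpha<\mathrm{Re}\,s<\alpha\hat\rho$, and is positive on the real axis there. By (A1), $W_0(s-\alpha)=m_0(s)W_0(s)$. Throughout, $\tau=\mathrm{Im}\,s$.

**1. Behaviour at infinity.** We have $|\sin(x+iy)|\ge|\sin x|\cosh y$. Hence, on every line with $0\le\mathrm{Re}\,s<\alpha\hat\rho$ and $\kappa(\mathrm{Re}\,s)\le1$,

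$$
|\kappa(s)|\le\frac{\kappa(\mathrm{Re}\,s)}{\cosh\pi\tau},\qquad
|\ln(1-\kappa(s))|\le-\ln\left(1-\frac1{\cosh\pi\tau}\right).\tag{A3}
$$

The last bound is integrable, is $O(e^{-\pi|\tau|})$ at infinity, and does not depend on the wall.

In closed substrips of $-\alpha<\mathrm{Re}\,s<0$, the quantity $\cot(\pi(s-i\sigma)/\alpha)+i$ is $O(\min\{1,e^{-2\pi(\tau-\sigma)/\alpha}\})$. Since $2\pi/\alpha>\pi$ and $\kappa(-i\sigma)=\overline{\kappa(i\sigma)}$, it follows that

$$
\Lambda(s)=-\frac i\alpha\int_0^\infty\ln|1-\kappa(i\sigma)|\,d\sigma+O(e^{-\pi\tau}),\qquad\tau\to+\infty .
$$

We combine this with (A2), and use $\Gamma(-s)\Gamma(1+s)=\pi/\sin(-\pi s)$ for $\hat W$. As $\tau\to+\infty$,

$$
W(s)=\tfrac12\Gamma(-s)e^{i(\varphi-\pi\hat\rho s)}\big[1+O(e^{-\pi\tau})\big],\qquad
\hat W(s)=\tfrac12\Gamma(-s)e^{i(\hat\varphi-\pi\rho s)}\big[1+O(e^{-\pi\tau})\big].\tag{A4}
$$

The case $\tau\to-\infty$ follows by complex conjugation. The replacement (12) preserves (A4), because the ratio of sines equals $e^{i\pi\beta/\alpha}[1+O(e^{-2\pi\tau/\alpha})]$.

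By Stirling's formula, $|W(s)|$ is therefore $e^{\omega|\tau|}$ up to powers of $|\tau|$. Up to such powers, the brackets in (7) are $O(e^{-\pi|\tau|(1/2+\min(\rho,\hat\rho))})$. So $G$ and $\hat G$ are analytic for $|\arg y|\le\pi/2$, and

$$
\begin{aligned}
|F_+(y)|&\le C(1+|y|^{-\epsilon}) &&\text{for }\ \omega\le\arg y\le\pi/2,\\
|\hat F_\pm(y)|&\le C(1+|y|^{-1+2\epsilon}) &&\text{for }\ -\omega\le\pm\arg y\le\pi/2 .
\end{aligned}\tag{A5}
$$

Indeed, the exponentials in (8) have modulus at most one in these sectors. For the function (5), all these constants are independent of the wall.

The bounds (A5) prove that (9) converges absolutely and is continuous in $x$, with

$$
|P(x,t)|\le C_{a,t}(1+x^{-1+2\epsilon}).\tag{A6}
$$

If $\alpha>1$, the factor $e^{-tk^\alpha}$ dominates the exponentials in (8), so both rays can be rotated to the real axis. If $\rho=1/2$, they are already there. Thus (9) implies (10).

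**2. Continuation under (R).** Suppose first that $p>0$. Then $\beta<\alpha\hat\rho$, and $\kappa$ is strictly convex on $[0,\beta]$ with $\kappa(0)\le1=\kappa(\beta)$. So $\kappa<1$ on $(0,\beta)$, and the zero $\beta$ is simple.

By (A3), we may move the line of integration in $\Lambda$ to any $c\in(0,\beta)$:

$$
\Lambda(s)=\frac\pi\alpha\int_{(c)}\ln(1-\kappa(s'))\cot\frac{\pi(s-s')}{\alpha}\,ds',\qquad c-\alpha<\mathrm{Re}\,s<c .
$$

This continues $\Lambda$ to $-\alpha<\mathrm{Re}\,s<\beta$. Moving the line across $s'=s$, and using the periodicity of the cotangent, gives $\Lambda(s-\alpha)-\Lambda(s)=\ln(1-\kappa(s))$. Therefore

$$
W(s-\alpha)=m(s)W(s),\qquad 0<\mathrm{Re}\,s<\beta.\tag{A7}
$$

For $p=0$ this holds directly, with $W=W_0$ and $\beta=\alpha\hat\rho$.

The only zero of $m$ with $0<\mathrm{Re}\,s\le\beta$ is $\beta$. This follows from (A3) if $p>0$, and from (3) if $p=0$. Moreover, $m$ has no zeros at large $|\tau|$. We can thus choose $\delta>0$ such that $\beta+\delta<\alpha$, $\chi(\beta+\delta)<\infty$, and $m$ has no further zero up to $\mathrm{Re}\,s=\beta+\delta$.

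Equation (A7) now continues $W$ to $-\alpha<\mathrm{Re}\,s<\beta+\delta$. The estimate (A4) for $W$ persists in closed substrips, since $\kappa(s)=O(e^{-\pi|\tau|})$. In this strip:

- The function (5) has no zeros and one simple pole, at $\beta$. It is positive on $(-\alpha,\beta)$.
- The function (12) has one simple pole, at $0$, and one zero, at $\beta-\alpha$. It also satisfies (A7), because the ratio of sines has period $\alpha$.

**3. Proof of Result 3.** Let $p<1$, so that $d<\min(\alpha\hat\rho,1-\alpha\hat\rho)$. The bracket in (3) equals

$$
2\sin\frac{\pi(\alpha\hat\rho-d-s)}2\,\sin\frac{\pi(\alpha\hat\rho+1+d-s)}2 .
$$

Hence (R) holds with $\beta=\alpha\hat\rho-d$. By (A1), the expression for $W$ in (14) satisfies (A7). It is analytic and zero-free for $-\alpha<\mathrm{Re}\,s<\beta$, and positive on the real axis there. By (A2), it has the leading behaviour (A4), with the phase stated in (14).

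Its ratio to (5) is thus $\alpha$-periodic and extends to an entire function. The modulus of the ratio tends to one as $\tau\to\pm\infty$. By Liouville's theorem and positivity, the ratio is $1$.

The phases in (6) and (14) then agree modulo $2\pi$. They are continuous in $p$ and equal at $p=0$, so they coincide. The case $p=1$ follows by continuity, using (A3).

Finally, let $p=1$ and $\alpha\hat\rho>1/2$. Then $d=1-\alpha\hat\rho$ and $\beta=2\alpha\hat\rho-1$, and the denominator of (14) contains $S(\beta-s|2)S(2-s|2)$. By (A1), the replacement (12) turns this into $S(2+\beta-s|2)S(-s|2)$, which is the denominator for $d=\alpha\hat\rho$. The phase in (14) increases by $\pi\beta/\alpha$, as required.

## Appendix B: Derivation of the solution of the fractional differential equation (2)

Assume (R). Let $W$ be either (5) or, when $p=1$, the function (12). We take as initial data the test functions

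$$
f(x)=e^{-(\ln x-b)^2/n},\qquad \tilde f(s)=\int_0^\infty f(x)x^{-s-1}dx=\sqrt{\pi n}\,e^{-bs+ns^2/4},\tag{B1}
$$

with $b$ real and $n>0$. Define

$$
g(k)=\int_{(q_0)}\frac{\tilde f(q)}{W(q)}k^{-1-q}dq,\qquad
g_t(s)=\int_0^\infty k^se^{-tk^\alpha}g(k)\,dk,\qquad
u(t,a)=\int_{(-\epsilon)}W(s)g_t(s)a^s\,ds,\tag{B2}
$$

where $q_0$ is any point of $I=(-3\epsilon,\beta+\delta)$.

Because $\tilde f$ has Gaussian decay, $g$ is analytic in $\ln k$. For bounded $\arg k$ it is $O(|k|^{-1-q_0})$, for each $q_0\in I$.

Fix $\psi$ with $|\omega|<\psi<\min(\pi/2,\pi/2\alpha)$. Rotating the $k$ integral to $\arg k=\pm\psi$ gives

$$
|g_t(s)|\le Ce^{-\psi|\tau|}.\tag{B3}
$$

This holds uniformly in $t\ge0$ when $\mathrm{Re}\,s$ lies in a compact subset of $I$. For $t$ bounded away from zero, it holds on any compact range of $\mathrm{Re}\,s>-3\epsilon$. Since $\psi>|\omega|$, the integrand of $u$ decays exponentially, and we may shift contours and differentiate under the integral. Mellin inversion gives $g_0=\tilde f/W$, so $u(0,a)=f(a)$.

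Now shift the contour of $u$ to $c\in(0,\beta)$:

$$
u(t,a)=u_0(t)+\int_{(c)}W(s)g_t(s)a^s\,ds.\tag{B4}
$$

For (5), $u_0=0$. For (12), $u_0$ is a constant multiple of $g_t(0)$, and the contour can be moved on to $\beta+\delta/2$. So, uniformly in $t\ge0$,

$$
u=O(a^c)\ \text{ for (5)},\qquad u=u_0(t)+O(a^{\beta+\delta/2})\ \text{ for (12)}.\tag{B5}
$$

Also $u=O(a^{-\epsilon})$ by (B2). Hence $u$ is bounded and continuous on $[0,\infty)^2$, and smooth for $t,a>0$.

We apply $\mathcal L$ to (B4). The term $u_0$ occurs only when $p=1$, and constants are then annihilated. The integrals defining $\mathcal La^s$ converge absolutely, with a polynomial bound in $\tau$, so $\mathcal L$ passes under the integral sign. Using (A7), for $t>0$ we get

$$
\mathcal Lu=-\int_{(c)}W(s-\alpha)g_t(s)a^{s-\alpha}ds=-\int_{(-\epsilon)}W(s)g_t(s+\alpha)a^s\,ds=\frac{\partial u}{\partial t}.
$$

The middle step moves the contour within $-\alpha<\mathrm{Re}\,s<0$, where the integrand is analytic. Thus $u$ solves (2).

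It remains to relate $u$ to the walker. On a single flight, apply Dynkin's formula to $u(t-r,X_r)$, extended as in (2) and stopped on leaving $[1/j,j]$. The flight leaves $(0,\infty)$ by a jump from a positive to a negative position, and stays away from $0$ until then [18]. For large $j$, the stopping time is therefore the end of the flight. The value assigned to $u$ in (2) is the average over the outcome at the wall. By bounded convergence and the Markov property, $u(t-r,X_r)$, set to zero after absorption, keeps its mean up to each time $\min(T_n,t)$.

If $T_\infty<\infty$, then $X_{T_n}\to0$. Indeed, by scaling, a flight begun above a level $h$ lasts longer than $h^\alpha$ with probability bounded away from zero. By the conditional Borel–Cantelli lemma, infinitely many such flights would force $T_\infty=\infty$.

Letting $n\to\infty$ and using (B5), we obtain

$$
u(t,a)=\langle f(X_t);\ \text{neither absorbed nor collapsed by time }t\rangle+\langle u_0(t-T_\infty);\ T_\infty\le t\rangle.\tag{B6}
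$$

## Appendix C: Derivation of the density (9) by Mellin transformation

We keep the setting of Appendix B and show that, for $t>0$,

$$
u(t,a)=\int_0^\infty P(x,t)f(x)\,dx,\tag{C1}
$$

where $P$ is the expression (9).

Let $R$ and $\hat R$ be the brackets in (7). Split $W=W_++W_-$ and $\hat W=\hat W_++\hat W_-$, with

$$
W_\pm=\tfrac12\big[\Gamma(-s)e^{\pm i(\varphi-\pi\hat\rho s)}+R\big],\qquad
\hat W_\pm=\tfrac12\big[\Gamma(-s)e^{\pm i(\hat\varphi-\pi\rho s)}+\hat R\big].
$$

Recall that $\int_{(c)}\Gamma(-s)y^sds=e^{-y}$ for $c<0$ and $|\arg y|<\pi/2$. This gives the absolutely convergent representations

$$
\begin{aligned}
F_+(y)&=\int_{(-\epsilon)}W_+(s)y^sds &&\text{for }\ \omega<\arg y\le\pi/2,\\
\hat F_\pm(y)&=\int_{(-1+2\epsilon)}\hat W_\pm(s)y^sds &&\text{for }\ -\omega<\pm\arg y\le\pi/2 .
\end{aligned}\tag{C2}
$$

The contributions of $W_+$ and $W_-$ to $u$ are complex conjugates. In the first, write $g_t$ as an integral along $\arg k=\psi$. The double integral converges absolutely, and (C2) gives

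$$
u(t,a)=2\,\mathrm{Re}\int_{\arg k=\psi}e^{-tk^\alpha}F_+(ka)\,g(k)\,dk.\tag{C3}
$$

Next, take $q_0=-2\epsilon$ and substitute $q=-1-s$ in (B2). This yields $g=g_++g_-$, where

$$
g_\pm(k)=\frac2\pi\int_{(-1+2\epsilon)}\hat W_\pm(s)\,k^s\left[\int_0^\infty x^sf(x)\,dx\right]ds .
$$

Each $g_\pm$ is analytic in $\ln k$, and is $O(|k|^{-1+2\epsilon})$ for bounded $\arg k$. By (C2) and Fubini's theorem,

$$
g_\pm(k)=\frac2\pi\int_0^\infty\hat F_\pm(kx)f(x)\,dx,\qquad-\omega\le\pm\arg k\le\pi/2.\tag{C4}
$$

The limiting rays are included by continuity and (A5).

In (C3), rotate the term with $g_-$ to $\arg k=\omega$ and the term with $g_+$ to $\arg k=|\omega|$. This is allowed because (A5) holds and $e^{-tk^\alpha}$ decays throughout $\omega\le\arg k\le\psi$. Insert (C4). At $k=0$ the integrand is $O(|k|^{-1+\epsilon})$, so Fubini's theorem applies and gives (C1).

The functions (B1) determine a measure. Indeed, with $n=1$ and $y=\ln x$, their integrals give the two-sided Laplace transform of the measure multiplied by $e^{-y^2}$, which converges by (A6). For the function (5) we have $u_0=0$. So (B6) and (C1) prove Result 1 under (R).

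To remove (R), take an arbitrary wall and modify it as follows. At each rebound, absorb the walker also if $\xi\notin[1/j,j]$, or if an independent uniform variable on $(0,1)$ falls below $1/j$. The modified wall has

$$
\chi_j(s)=(1-1/j)\,p\,\langle\xi^s;\ 1/j\le\xi\le j\rangle .
$$

This function is entire and $\chi_j(0)<1$, so (R) holds.

A walker that survives to time $t$ with the original wall has made finitely many rebounds. It therefore also survives with the modified wall for all large $j$. Hence the averages of $f(X_t)$ increase to the original one.

On the other side, $\chi_j\to\chi$ on the imaginary axis. By (A3) and dominated convergence, (5) and (6) converge. The bounds in part 1 of Appendix A do not depend on the wall, so (7), (9) and $\int Pf\,dx$ converge as well. This proves Result 1 in general.

## Appendix D: Derivation of the moments and of the reflecting limit

**1. Moments.** Let $-3\epsilon<q_0<c$, with $c<\beta$ for the function (5) and $c<0$ for the function (12). Move the contour of $u$ to $\mathrm{Re}\,s=c$, and carry out the $k$ integral in (B2). This gives

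$$
u(t,a)=\int_{(q_0)}\tilde f(q)Z(q)\,dq,
$$

where $Z(q)$ is the right-hand side of (16). On this line $Z$ is continuous and grows at most exponentially.

Choose $f(x)=x^{q_0}e^{-(\ln x)^2/n}$, which is a multiple of a function (B1). Then $\tilde f(q_0+i\sigma)/2\pi$ is a Gaussian probability density in $\sigma$, and it concentrates at $0$ as $n\to\infty$. Provided $P\ge0$, Eq. (C1) and monotone convergence give

$$
\int_0^\infty x^{q_0}P(x,t)\,dx=Z(q_0).\tag{D1}
$$

For the function (5), this is (16). By (A7), the residue of $W$ at $\beta$ is $W(\beta-\alpha)/m'(\beta)$, and $m'(\beta)<0$. Moving the contour to $\beta+\delta/2$ gives (17).

**2. Proof of Result 2.** Let $u$ be built from the function (12). Let $X^\eta$ be the restarted walker, and $t_1<t_2<\dots$ its collapse times. Applying (B6) after each restart gives

$$
\langle f(X^\eta_t)\rangle-u(t,a)=\Big\langle\sum_{t_j\le t}\big[u(t-t_j,\eta)-u_0(t-t_j)\big]\Big\rangle .
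$$

By (B5), each term is $O(\eta^{\beta+\delta/2})$.

After each restart the walker independently survives longer than $t$ with probability $Q(t|\eta)$. The mean number of terms is therefore at most $1/Q(t|\eta)$, which is $O(\eta^{-\beta})$ by (17). Together with (C1), this gives

$$
\langle f(X^\eta_t)\rangle=\int_0^\infty P(x,t)f(x)\,dx+O(\eta^{\delta/2}).
$$

The test functions vanish at $0$ and at $\infty$. So every vague limit of the laws of $X^\eta_t$ on $(0,\infty)$ equals $P(x,t)\,dx$. In particular $P\ge0$, and (D1) applies for $-3\epsilon<q_0<0$.

Near $s=0$ we have $W(s)\sim-B/s$ with $B\ne0$. Moving the contour in $Z$ past this pole gives, as $q_0\uparrow0$,

$$
Z(q_0)=\frac{B\,\Gamma(-q_0/\alpha)\,t^{q_0/\alpha}+O(1)}{\alpha W(q_0)}\longrightarrow1 .
$$

Thus $P$ has total mass one, and the vague convergence is convergence in distribution. This proves Result 2.

## References

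[1] R. Metzler and J. Klafter, The random walk's guide to anomalous diffusion: a fractional dynamics approach, Phys. Rep. 339, 1 (2000).

[2] A. V. Chechkin, R. Metzler, V. Y. Gonchar, J. Klafter and L. V. Tanatarov, First passage and arrival time densities for Lévy flights and the failure of the method of images, J. Phys. A 36, L537 (2003).

[3] B. Pyne and K. M. Kolwankar, Symmetric Lévy flights in semi-infinite domain, arXiv:2509.23282 (2025).

[4] R. García-García, A. Rosso and G. Schehr, Lévy flights on the half line, Phys. Rev. E 86, 011101 (2012).

[5] M. Kwaśnicki, Spectral analysis of subordinate Brownian motions on the half-line, Studia Math. 206, 211 (2011).

[6] A. Kuznetsov and M. Kwaśnicki, Spectral analysis of stable processes on the positive half-line, Electron. J. Probab. 23 (2018); arXiv:1509.06435.

[7] P. Patie and Y. Zhao, Spectral decomposition of fractional operators and a reflected stable semigroup, J. Differential Equations 262, 1690 (2017).

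[8] P. Kim, R. Song and Z. Vondraček, Positive self-similar Markov processes obtained by resurrection, Stochastic Process. Appl. 156, 379 (2023); arXiv:2206.06189.

[9] T. Budd, The peeling process on random planar maps coupled to an O(n) loop model, arXiv:1809.02012 (2018).

[10] A. E. Kyprianou, J. C. Pardo and M. Vidmar, Double hypergeometric Lévy processes and self-similarity, J. Appl. Probab. 58, 254 (2021).

[11] S. Dipierro, X. Ros-Oton and E. Valdinoci, Nonlocal problems with Neumann boundary conditions, Rev. Mat. Iberoam. 33, 377 (2017).

[12] A. E. Kyprianou, J. C. Pardo and A. R. Watson, Hitting distributions of α-stable processes via path censoring and self-similarity, Ann. Probab. 42, 398 (2014).

[13] P. Patie and M. Savov, Bernstein-gamma functions and exponential functionals of Lévy processes, Electron. J. Probab. 23 (2018); arXiv:1604.05960.

[14] S. Cho, P. Kim, R. Song and Z. Vondraček, Dirichlet heat kernel estimates for Markov processes with jump kernels blowing up at the boundary, arXiv:2611.30172 (2026).

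[15] P. Patie and R. Sarkar, Weak similarity orbit of (log)-self-similar Markov semigroups on the Euclidean space, arXiv:2301.06656 (2023).

[16] M. Kwaśnicki, Spectral theory for symmetric one-dimensional Lévy processes killed upon hitting the origin, Electron. J. Probab. 17 (2012).

[17] S. N. M. Ruijsenaars, First order analytic difference equations and integrable quantum systems, J. Math. Phys. 38, 1069 (1997).

[18] A. E. Kyprianou, *Fluctuations of Lévy Processes with Applications*, 2nd ed. (Springer, 2014).

[19] V. Rivero, Recurrent extensions of self-similar Markov processes and Cramér's condition, Bernoulli 11, 471 (2005).

[20] N. Kurokawa and S. Koyama, Multiple sine functions, Forum Math. 15, 839 (2003).
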